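\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Product Sets of Minimal Measure]{Product Sets of Minimal Measure: Rank One over Local Fields and Higher Real Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem going back to Henstock and Macbeath asks how small the Haar measure of a product set $AB$ can be in a nonabelian locally compact group. We prove a sharp bound for the rank one simple groups over non-archimedean local fields. For $G=\PGL_2(\Q_p)$, with $\PGL_2(\mathbb Z_p)$ given measure $1$, it reads
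$$\mu(AB)\geq \mu(A)+\mu(B)-1+\tfrac{p-1}{p+1}(\mu(A)-1)(\mu(B)-1),$$
and it is attained for every pair of positive integer measures. We determine the cases of equality for sets of measure greater than $1$, and prove a structure theorem of $3k-4$ type, with subtrees in the role of arithmetic progressions. In particular, balls minimize doubling in these groups. For simple Lie groups, the corresponding assertion is the Minimal Measure Doubling Conjecture of Jing, Tran and Zhang. We disprove it: in every real rank at least two, balls fail to be minimizers at every radius, and they fail by an unbounded factor as the radius grows.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a unimodular locally compact group with Haar measure $\mu$. For $A,\,B\subseteq G$, we write
$$AB=\{ab:\;a\in A,\,b\in B\},\qquad A^2=AA,\qquad A^{-1}=\{a^{-1}:\;a\in A\}.$$
If $G$ acts on a set containing $Y$, then $AY=\{ay:\;a\in A,\,y\in Y\}$. The cardinality of $Y$ is $|Y|$.

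Henstock and Macbeath \cite{HM} raised the problem of finding how small $\mu(AB)$ can be, given $\mu(A)$ and $\mu(B)$, when $G$ is nonabelian. The basic estimate is due to Kemperman \cite{Kem}, who extended Kneser's abelian theorem \cite{Kne}.

\begin{theorem}[Kemperman's Theorem]\label{thm-kem}
Let $A,\,B\subseteq G$ be compact and nonempty. Then either $\mu(AB)\geq \mu(A)+\mu(B)$, or there is a compact open subgroup $H$ with $\mu(AB)\geq \mu(A)+\mu(B)-\mu(H)$.
\end{theorem}

In a simple group, one expects much more growth than this. Let $G$ be a simple Lie group, let $K$ be a proper compact subgroup of largest dimension, and let $D_r\subseteq G$ be the preimage of the open Riemannian ball of radius $r$ about the base point of $G/K$. The Minimal Measure Doubling Conjecture of Jing, Tran and Zhang \cite[Conjecture 3.13]{JTZ2} predicts that these sets are optimal:
\begin{equation}\label{conj}
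\mu(A^2)\geq \mu(D_r^2)\quad\mbox{ for every open $A\subseteq G$ with $\mu(A)=\mu(D_r)$}.
\end{equation}
What is known about simple groups divides according to the size of the sets.

\textbf{Small Measure.} Jing, Tran and Zhang \cite{JTZ2} showed that small subsets of $\SO(3)$ have doubling at least $4-o(1)$, answering a question of Breuillard and Green. Machado \cite{Mac} found the limiting constant for all compact connected Lie groups. For noncompact groups, there is the Brunn--Minkowski inequality of \cite{JTZ1}, and Wu and Yang \cite{WY} have recently obtained the sharp constants in Young's inequality. The gain over Theorem \ref{thm-kem} in these results is governed by a Lie dimension, so it disappears in a totally disconnected group.

\textbf{Large Measure.} For groups of rank one, the endpoint Kunze--Stein inclusion $L^{2,1}*L^{2,1}\subseteq L^{2,\infty}$ was proved by Ionescu \cite{Ion} in the real case and by Veca \cite{Vec} for isometry groups of homogeneous trees. Applied to indicator functions, it gives $\mu(AB)\geq c\,\mu(A)\mu(B)$ for some unspecified $c>0$. This is the closest earlier result to ours that we know of. It identifies neither the best constant nor the extremal sets.

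\textbf{Arbitrary Measure.} Jing and Tran \cite{JT} improved Theorem \ref{thm-kem} for $A=B$ in compact semisimple Lie groups by a term that is positive whenever $0<\mu(A)<\frac12$. Their bound is not sharp.

\medskip

This paper gives an exact result, valid at all measures, for rank one groups over non-archimedean local fields. It also disproves \eqref{conj} in higher real rank. We do not decide \eqref{conj} for $\SO(3)$ or for real groups of rank one.

The setting for the positive results is as follows. Let $q_0\geq q_1\geq 1$ be integers with $q_0\geq 2$. Let $T$ be the tree whose vertices have types $0$ and $1$, with adjacent vertices of different types and each vertex of type $i$ of degree $q_i+1$. We call $G$ a \textbf{$(q_0,q_1)$-group} if it is a totally disconnected locally compact group acting on $T$ so that
\begin{itemize}
\item types are preserved and each vertex stabilizer $K_x$ is compact and open, and
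\item $G$ is transitive on the geodesic paths of any given length and initial type.
\end{itemize}
Vertices of type $0$ are called \textbf{points}, and $\mu$ is normalized so that their stabilizers have measure $1$. We set
$$c=\frac{q_0q_1-1}{(q_0+1)q_1}\in(0,1),\qquad \lambda(\alpha)=1+c(\alpha-1),$$
$$\Phi(\alpha,\beta)=\alpha+\beta-1+c(\alpha-1)(\beta-1).$$

Let $F$ be a non-archimedean local field with residue field of order $q$. The $F$-points of any simply connected, almost simple group of $F$-rank one form a $(q_0,q_1)$-group via the Bruhat--Tits tree \cite{Ser, Tit}. For $\SL_2(F)$, we have $q_0=q_1=q$ and $c=\frac{q-1}{q}$. The group $\PGL_2(F)$ and the automorphism group of the $(q+1)$-regular tree become $(q,1)$-groups once every edge is subdivided, and for them $c=\frac{q-1}{q+1}$.

\begin{theorem}\label{thm-direct}
Let $G$ be a $(q_0,q_1)$-group and let $A,\,B\subseteq G$ be compact and nonempty with $\mu(A)=\alpha$ and $\mu(B)=\beta$. Then
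$$\mu(AB)\geq \Phi(\alpha,\beta).$$
The bound is attained for all integers $\alpha,\,\beta\geq 1$ with $q_1\mid \beta-1$.
\end{theorem}

By inner regularity, the bound also holds for nonempty open sets of finite measure. To describe the extremal sets, call the set of $q_1+1$ neighbors of a type $1$ vertex a \textbf{star}. A set of points is \textbf{connected} if any two of its elements can be joined inside it by steps of length $2$. It is \textbf{full} if it contains every star that it meets at least twice. When $q_1=1$, every set is full, and the connected sets are the subtrees of the tree before subdivision.

\begin{example}\label{ex-1}
Let $o$ be a point, let $X$ and $Y$ be finite nonempty sets of points, and let
\begin{equation}\label{lifts}
A=\{g:\;go\in X\}\quad\mbox{ and }\quad B=\{g:\;g^{-1}o\in Y\}.
\end{equation}
Then $\mu(A)=|X|$, \ $\mu(B)=|Y|$ and $AB=\{g:\;X\cap gY\neq\emptyset\}$. If $X$ and $Y$ are connected and one of them is full, then $\mu(AB)=\Phi(|X|,|Y|)$ by Proposition \ref{prop-kinematic}. When $X=Y$ consists of all points within a given distance of $o$, we have $A=B$. Thus the analogue of \eqref{conj} is true in $G$.
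\end{example}

Pairs close to the bound have the same structure. The next two results are the counterparts of Freiman's $3k-4$ Theorem \cite{Fre} and Vosper's Theorem \cite{Vos}. In both, if $q_0=q_1$, then the names of the two types may be interchanged.

\begin{theorem}\label{thm-3k4}
Let $G$ be a $(q_0,q_1)$-group and let $A,\,B\subseteq G$ be compact with $\mu(A)=\alpha\geq\mu(B)=\beta>1$. Suppose
$$\mu(AB)=\Phi(\alpha,\beta)+r\quad\mbox{ with }\quad r<\frac{c(\beta-1)}{q_0+\delta},$$
where $\delta=1$ if $q_0=q_1+1$, and $\delta=0$ in all other cases. Then there is a point $o$ such that $X=Ao$ and $Y=B^{-1}o$ are connected, $AB=AK_oB$,
$$|X|\leq \alpha+\frac{r}{\lambda(\beta)}\quad\mbox{ and }\quad |Y|\leq \beta+\frac{r}{\lambda(\alpha)}.$$
\end{theorem}

\begin{corollary}\label{cor-vosper}
If $\alpha,\,\beta>1$, then equality holds in Theorem \ref{thm-direct} if and only if $A$ and $B$ are given by \eqref{lifts} with $X$ and $Y$ connected and at least one of them full.
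\end{corollary}

There is little room to improve Theorem \ref{thm-3k4}.

\begin{example}
Take a pair attaining equality in Example \ref{ex-1} and delete from $A$ an open set of small measure $\eta$. The sets $AB$ and $Ao$ do not change. Now $r=\eta\lambda(\beta)$, so the bound for $|X|$ is attained.
\end{example}

\begin{example}
In \eqref{lifts}, let $Y$ consist of all points within distance $2j\geq 2$ of $o$, and let $X$ be the union of two large connected sets at distance exactly $4$ from each other. Applying Lemma \ref{lem-nbhd} $j$ times gives $r=\frac{c(\beta-1)+1}{q_0}$, although $X$ is disconnected. So, for $\delta=0$, the hypothesis on $r$ is optimal up to the additive term $1/q_0$.
\end{example}

Our last result concerns \eqref{conj} itself.

\begin{theorem}\label{thm-higher}
Let $G$ be a connected simple Lie group with finite center and real rank $\ell\geq 2$.
\begin{itemize}
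\item[1.] For every $r>0$, there is an open $A\subseteq G$ with $\mu(A)=\mu(D_r)$ and $\mu(A^2)<\mu(D_r^2)$.
\item[2.] For all large $r$, there is such an $A$ with $\mu(A^2)\leq C\,r^{-(\ell-1)/2}\mu(D_r^2)$, where $C$ does not depend on $r$.
\end{itemize}
\end{theorem}

\section{Preliminaries}

In this section and the next, $G$ is a $(q_0,q_1)$-group, $d$ is the distance in $T$, and $Q=q_0q_1$.

\subsection*{Groups Acting on Trees}

The group $G$ is generated by the stabilizers of two adjacent vertices \cite{Ser}. These are compact, so $G$ is unimodular. An edge stabilizer has measure $\frac1{q_0+1}$, and hence the stabilizer of a type $1$ vertex has measure
\begin{equation}\label{K1}
\frac{q_1+1}{q_0+1}=(1-c)q_1\leq 1.
\end{equation}

A compact open subgroup $H$ has a finite orbit and inverts no edge, so it lies in some $K_x$. Thus $\mu(H)\leq 1$. If $H\neq K_x$, then $\mu(H)\leq \frac12$. If $q_0>q_1$, then $\frac{q_0-q_1}{q_0+1}\geq\frac1{q_0+\delta}$. Therefore
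\begin{equation}\label{gap}
\mbox{either $H$ is a vertex stabilizer of measure $1$, or }\ \mu(H)\leq 1-\frac1{q_0+\delta}.
\end{equation}

Let $w_j$ be the number of points at distance $2j$ from a given point. Then $w_0=1$ and $w_j=(q_0+1)q_1Q^{j-1}$ for $j\geq 1$. Consequently,
\begin{equation}\label{spheres}
cw_1=Q-1,\qquad w_{h+j}\geq Q^hw_j\qquad\mbox{and}\qquad \lambda(w_0+\ldots+w_h)=Q^h
\end{equation}
for all $h,\,j\geq 0$.

\subsection*{Connected Sets of Points}

Let $Z$ be a finite nonempty set of points having $k$ connected components. The edges of $T$ incident with $Z$ form a forest with $k$ components. Comparing its numbers of vertices and edges gives
\begin{equation}\label{euler}
\sum_{S}(|Z\cap S|-1)_+=|Z|-k,
\end{equation}
where $S$ runs over all stars and $t_+=\max\{t,0\}$. Let $N(Z)$ be the set of points within distance $2$ of $Z$.

\begin{lemma}\label{lem-nbhd}
With $Z$ and $k$ as above,
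$$|N(Z)|-|Z|\geq w_1\lambda(|Z|)+q_1(k-1).$$
Equivalently, $\lambda(|N(Z)|)\geq Q\big(\lambda(|Z|)+\frac{c(k-1)}{q_0}\big)$. Equality holds if $k=1$, and also if $k=2$ with the two components at distance $4$.
\end{lemma}

\begin{proof}
Since $\sum_S|Z\cap S|=(q_0+1)|Z|$, it follows from \eqref{euler} that exactly $M=q_0|Z|+k$ stars meet $Z$. Their union is $N(Z)$. The edges at their centers form a forest with $(q_1+1)M$ edges and $M+|N(Z)|$ vertices. If this forest has $k'\geq 1$ components, then
$$|N(Z)|=q_1M+k'=Q|Z|+q_1k+k'.$$
As $w_1\lambda(|Z|)=(Q-1)|Z|+q_1+1$, the first bound follows, with equality when $k'=1$. This is so in the two stated cases. Multiplying by $c$ and adding $\lambda(|Z|)$ gives the second form.
\end{proof}

We next evaluate Example \ref{ex-1} by integrating an Euler characteristic, as in the kinematic formula of integral geometry.

\begin{proposition}\label{prop-kinematic}
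Let $X$ and $Y$ be finite, nonempty, connected sets of points. Then
$$\mu\{g:\;X\cap gY\neq\emptyset\}\geq \Phi(|X|,|Y|),$$
with equality if and only if $X$ or $Y$ is full.
\end{proposition}

\begin{proof}
A connected set contains every point on the geodesic between two of its elements, so $X\cap gY$ is connected or empty. By \eqref{euler}, the indicator of $X\cap gY\neq\emptyset$ is
$$|X\cap gY|-\sum_S(|X\cap gY\cap S|-1)_+.$$
Integrating over $G$ and using \eqref{K1}, we obtain
\begin{equation}\label{kin}
\mu\{g:\;X\cap gY\neq\emptyset\}=|X||Y|-(1-c)q_1\sum_{S,S'}\mathbb E\,(\xi-1)_+.
\end{equation}
Here the sum is over stars with $s=|X\cap S|\geq 2$ and $s'=|Y\cap S'|\geq 2$, and $\xi=|X\cap gY\cap S|$ with $g$ uniformly distributed subject to $gS'=S$.

Let $n=q_1+1$. The random element $g$ sends each ordered pair of distinct points of $S'$ to a uniformly distributed such pair in $S$. Hence
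$$\mathbb E\,\xi=m:=\frac{ss'}{n}\quad\mbox{ and }\quad \mathbb E\,\xi^2=m(1+\rho),\quad\mbox{ where }\rho=\frac{(s-1)(s'-1)}{n-1}>0.$$
The Cauchy--Schwarz Inequality gives $\mathbb P(\xi>0)\geq \frac{m}{1+\rho}$, so
$$\mathbb E\,(\xi-1)_+=m-\mathbb P(\xi>0)\leq \frac{\rho m}{1+\rho}.$$
Since $1+\rho-m=\frac{(n-s)(n-s')}{n(n-1)}$, this is less than $\rho$ unless $s=n$ or $s'=n$. In those cases, $\xi$ is constant and $\xi-1=\rho$.

By \eqref{euler}, we have $q_1\sum_{S,S'}\rho=(|X|-1)(|Y|-1)$. Thus \eqref{kin} is at least
$$|X||Y|-(1-c)(|X|-1)(|Y|-1)=\Phi(|X|,|Y|).$$
Equality holds exactly when every pair $(S,S')$ in the sum has $s=n$ or $s'=n$, which means that $X$ or $Y$ is full.
\end{proof}

\subsection*{Expansion and Atoms}

We say that a compact set $A\subseteq G$ \textbf{expands by} $L$ if $\mu(AB)\geq L\mu(B)$ for every compact $B\subseteq G$. This can be tested on the tree.

\begin{lemma}\label{lem-level}
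Let $A\subseteq G$ be compact. If $|AY|\geq L|Y|$ for every finite set of points $Y$, then $A$ expands by $L$.
\end{lemma}

\begin{proof}
Fix a point $o$. For a compact set $E\subseteq G$ and $0<t<1$, let $E_t$ be the finite set of points $y$ with $\mu\{g\in E:\;go=y\}>t$. Then $\mu(E)=\int_0^1|E_t|\,dt$. Left invariance of $\mu$ gives $AB_t\subseteq (AB)_t$, and integrating over $t$ proves the lemma.
\end{proof}

The following is Hamidoune's atom argument, in the form with a real parameter used in \cite{Ham} (see also \cite{Tao}). We include the proof since we need it for compact sets.

\begin{proposition}\label{prop-atom}
Let $A,\,B\subseteq G$ be compact and nonempty, and suppose $A$ expands by $L>0$. For every $\epsilon>0$, there is a compact open subgroup $H$ with
\begin{equation}\label{atom}
\mu(AB)\geq \mu(AH)+L\big(\mu(B)-\mu(H)\big)-\epsilon.
\end{equation}
In particular, $\mu(AB)\geq \mu(A)+L(\mu(B)-1)$.
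\end{proposition}

\begin{proof}
The compact open subgroups form a neighborhood basis at the identity. By outer regularity, one of them, say $V$, has $\mu(VAB)\leq \mu(AB)+\epsilon/2$. The set $A'=VA$ is compact and open, so $A'U=A'$ for some compact open subgroup $U\leq V$. Choose $\kappa\in(0,L)$ with $(L-\kappa)\mu(B)\leq\epsilon/2$.

Let $\mathcal F$ be the family of nonempty finite unions of cosets $Ug$. For $E\in\mathcal F$, set
$$\Delta(E)=\mu(A'E)-\kappa\mu(E)\geq (L-\kappa)\mu(E).$$
Both $\mu(A'E)$ and $\mu(E)$ are integer multiples of $\mu(U)$. Thus $\Delta$ takes only finitely many values below any given bound, and so it attains its minimum. A minimizer of least measure is called an \textbf{atom}. Right translates of atoms are atoms.

If two atoms $E$ and $E'$ intersect, then $E\cap E'\in\mathcal F$ and
$$\Delta(E\cap E')+\Delta(E\cup E')\leq\Delta(E)+\Delta(E').$$
Hence $E\cap E'$ is a minimizer, which forces $E=E'$. Let $H$ be the atom containing the identity. For $h\in H$, the atom $Hh^{-1}$ also contains the identity and so equals $H$. Therefore $H$ is a compact open subgroup.

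Finally, $A'UB=VAB$, so
$$\mu(AB)+\epsilon/2-\kappa\mu(B)\geq\Delta(UB)\geq\Delta(H)\geq\mu(AH)-L\mu(H).$$
This implies \eqref{atom}. The last assertion follows from $\mu(AH)\geq\mu(A)$ and $\mu(H)\leq 1$ by letting $\epsilon\to0$.
\end{proof}

\section{Rank One}

We first prove $\mu(AB)\geq c\,\mu(A)\mu(B)$, which has the correct leading constant but no lower order terms. Two applications of Proposition \ref{prop-atom}, one on each side, then supply those terms exactly. For sets of points $X$ and $Y$, let
$$D(X,Y)=\{\tfrac12d(x,y):\;x\in X,\,y\in Y\}.$$

\begin{lemma}\label{lem-center}
If $X$ and $Y$ are finite sets of points, then $\sum_{j\in D(X,Y)}w_j\geq c|X||Y|$.
\end{lemma}

\begin{proof}
We may assume $X\neq\emptyset$. Let $x,\,x'\in X$ be at maximal distance $2R$, and let the vertex $z$ be their midpoint. For any vertex $y$, at least one of $x$ and $x'$ is at distance exactly $R+d(z,y)$ from $y$. In particular, $X$ lies within distance $R$ of $z$.

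\textbf{CASE 1:} $R=2h$.

Here $z$ is a point. If $Y$ contains a point at distance $2j$ from $z$, then $h+j\in D(X,Y)$, and there are only $w_j$ such points. By \eqref{spheres}, the sum is therefore at least $Q^h|Y|$. Also $c|X|\leq\lambda(|X|)\leq\lambda(w_0+\ldots+w_h)=Q^h$, which gives the bound.

\textbf{CASE 2:} $R=2h+1$.

Here $z$ has type $1$, and there are $(q_1+1)Q^j$ points at distance $2j+1$ from it. If $Y$ contains one of them, then $h+j+1\in D(X,Y)$. Thus the sum is at least $\frac{(q_0+1)q_1}{q_1+1}Q^h|Y|$. On the other hand,
$$c|X|\leq c\,(q_1+1)\frac{Q^{h+1}}{Q-1}=\frac{(q_1+1)q_0}{q_0+1}Q^h.$$
It remains to see that $(q_1+1)^2/q_1\leq (q_0+1)^2/q_0$, which holds because $1\leq q_1\leq q_0$.
\end{proof}

\begin{proposition}\label{prop-leading}
Every compact set $A\subseteq G$ expands by $c\,\mu(A)$.
\end{proposition}

\begin{proof}
Fix a point $o$ and a finite set of points $Y$. For a point $x$, let $a(x)=\mu\{g\in A:\;gx=o\}$. Let $X_t=\{x:\;a(x)>t\}$, so that $\mu(A)=\int_0^1|X_t|\,dt$.

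Suppose $d(x,y)=2j$. By transitivity, the coset $\{g:\;gx=o\}$ splits according to the value of $gy$ into $w_j$ parts of measure $1/w_j$. Hence $Ay$ contains at least $a(x)w_j$ points at distance $2j$ from $o$. Choosing $x$ and $y\in Y$ at distance $2j$ with $a(x)$ maximal, we see that the number of points of $AY$ at distance $2j$ from $o$ is at least $w_j$ times the length of $\{t\in(0,1):\;j\in D(X_t,Y)\}$. Summing over $j$ and applying Lemma \ref{lem-center} gives
$$|AY|\geq\int_0^1\sum_{j\in D(X_t,Y)}w_j\,dt\geq c\,\mu(A)|Y|.$$
Now apply Lemma \ref{lem-level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-direct}]
Let $E\subseteq G$ be any compact set of positive measure. By Proposition \ref{prop-leading}, the set $E^{-1}$ expands by $c\,\mu(E)$. Applying Proposition \ref{prop-atom} to the pair $(E^{-1},A^{-1})$ gives
$$\mu(AE)=\mu(E^{-1}A^{-1})\geq\mu(E)+c\,\mu(E)(\alpha-1)=\lambda(\alpha)\mu(E).$$
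In other words,
\begin{equation}\label{expands}
\mbox{$A$ expands by $\lambda(\alpha)\geq 1-c>0$}.
\end{equation}
Applying Proposition \ref{prop-atom} again, now to the pair $(A,B)$, gives
$$\mu(AB)\geq\alpha+\lambda(\alpha)(\beta-1)=\Phi(\alpha,\beta).$$

There are connected sets of every positive size. Attaching one star at a time produces full connected sets of every size congruent to $1$ modulo $q_1$. Thus the claim about attainment follows from Example \ref{ex-1} and Proposition \ref{prop-kinematic}.
\end{proof}

For the structure theorem, we need to improve \eqref{expands} when $A$ is the lift of a disconnected set.

\begin{lemma}\label{lem-components}
Let $o$ be a point, let $X$ be a finite nonempty set of points with $k$ connected components, and let $A=\{g:\;go\in X\}$. Then every nonempty compact $B\subseteq G$ satisfies
$$\mu(AB)\geq\Phi(|X|,\mu(B))+\frac{c(k-1)}{q_0}\big(\mu(B)-1\big).$$
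\end{lemma}

\begin{proof}
Let $L=\lambda(|X|)+\frac{c(k-1)}{q_0}$. By Proposition \ref{prop-atom} and Lemma \ref{lem-level}, it suffices to show $|AY|\geq L|Y|$ for every finite set of points $Y$.

Let $s_j$ be the number of points whose distance from the set $X$ is exactly $2j$. If $Y$ contains a point at distance $2j$ from $o$, then $AY$ contains all of these $s_j$ points by transitivity. Since $Y$ has at most $w_j$ points at distance $2j$ from $o$, it is enough to show $s_j\geq Lw_j$ for every $j\geq 0$.

For $j=0$, we have $|X|-\lambda(|X|)=(1-c)(|X|-1)\geq\frac c{q_0}(k-1)$, because $(q_1+1)q_0\geq Q-1$. For $j=1$, Lemma \ref{lem-nbhd} gives $s_1\geq w_1\lambda(|X|)+q_1(k-1)\geq Lw_1$, because $q_0q_1\geq cw_1$. For $j\geq2$, iterating the second form of Lemma \ref{lem-nbhd} gives $\lambda(|N^{j-1}(X)|)\geq Q^{j-1}L$. The first form then gives $s_j\geq w_1Q^{j-1}L=Lw_j$.
\end{proof}

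\begin{proof}[Proof of Theorem \ref{thm-3k4}]
Let $\sigma=q_0+\delta\geq 2$. By Theorem \ref{thm-direct} and the hypotheses,
\begin{equation}\label{r-small}
0\leq r<\frac{\lambda(\beta)-1}{\sigma}\leq\frac{\lambda(\alpha)-1}{\sigma}.
\end{equation}

\textbf{Claim A:} There is a point $o$ such that $K=K_o$ satisfies $\mu(AK)-\alpha<\frac12\lambda(\alpha)$.

\begin{proof}[Proof of Claim A]
By \eqref{expands}, we can apply \eqref{atom} with $L=\lambda(\alpha)$ and $\epsilon=1/\sigma$. Since $\mu(AB)=\alpha+\lambda(\alpha)(\beta-1)+r$, this yields a compact open subgroup $H$ with
$$\big(\mu(AH)-\alpha\big)+\lambda(\alpha)\big(1-\mu(H)\big)\leq r+\frac1\sigma<\frac{\lambda(\alpha)}{\sigma}.$$
Both terms on the left are non-negative. Hence $\mu(H)>1-1/\sigma$, and \eqref{gap} shows that $H=K_o$ is a vertex stabilizer of measure $1$. By \eqref{K1}, the vertex $o$ is a point unless $q_0=q_1$, in which case we interchange the types if needed. The required bound follows from $\sigma\geq2$.
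\end{proof}

Let $X=Ao$ and $Y=B^{-1}o$, and set
$$\eta_A=\mu(AK)-\alpha=|X|-\alpha\quad\mbox{ and }\quad\eta_B=\mu(KB)-\beta=|Y|-\beta.$$
Let $r'=\mu(AKB)-\Phi(|X|,|Y|)$, which is non-negative by Theorem \ref{thm-direct}. Expanding $\Phi$, we have
\begin{equation}\label{expand}
\mu(AKB)=\Phi(\alpha,\beta)+r'+\eta_A\lambda(\beta)+\eta_B\lambda(\alpha)+c\,\eta_A\eta_B.
\end{equation}

\textbf{Claim B:} $AB=AKB$.

\begin{proof}[Proof of Claim B]
Write $AK=\bigsqcup_i g_iK$ and $KB=\bigsqcup_j Kh_j$. The sets $U_i=K\cap g_i^{-1}A$ and $V_j=K\cap Bh_j^{-1}$ are compact and nonempty. Their measures $a_i$ and $b_j$ satisfy $\sum_i(1-a_i)=\eta_A$ and $\sum_j(1-b_j)=\eta_B$. Moreover,
\begin{equation}\label{missing}
AKB\setminus AB\subseteq\bigcup_{i,j}g_i(K\setminus U_iV_j)h_j.
\end{equation}
If $a_i+b_j>1$, then $U_i$ meets $gV_j^{-1}$ for every $g\in K$, so $U_iV_j=K$. Otherwise $\min\{a_i,b_j\}\leq\frac12$, and
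$$\mu(K\setminus U_iV_j)\leq 1-\max\{a_i,b_j\}\leq 2(1-a_i)(1-b_j).$$
Hence \eqref{missing} gives $\mu(AB)\geq\mu(AKB)-2\eta_A\eta_B$. Together with \eqref{expand}, this yields
\begin{equation}\label{holes}
r\geq\eta_A\lambda(\beta)+\eta_B\big(\lambda(\alpha)-2\eta_A\big).
\end{equation}

The last term is non-negative by Claim A, so \eqref{r-small} and \eqref{holes} give $\eta_A<\frac12$. Returning to \eqref{holes}, we get $r\geq\eta_B(\lambda(\alpha)-1)$, and then \eqref{r-small} gives $\eta_B<\frac12$. Thus $a_i+b_j>1$ for all $i$ and $j$, and the right side of \eqref{missing} is empty.
\end{proof}

By Claim B and \eqref{expand}, we have
\begin{equation}\label{final}
r=r'+\eta_A\lambda(\beta)+\eta_B\lambda(\alpha)+c\,\eta_A\eta_B,
\end{equation}
with every term non-negative. This proves the bounds for $|X|$ and $|Y|$, and it shows $r'\leq r<c(\beta-1)/q_0$.

If $X$ were disconnected, then Lemma \ref{lem-components} applied to $(AK,KB)$ would give $r'\geq c(|Y|-1)/q_0$. If $Y$ were disconnected, then the same lemma applied to $(B^{-1}K,KA^{-1})$ would give $r'\geq c(|X|-1)/q_0$. Both are impossible since $|X|,\,|Y|\geq\beta$.
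\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-vosper}]
The stated pairs give equality by Proposition \ref{prop-kinematic}. Conversely, suppose equality holds. Replacing $(A,B)$ by $(B^{-1},A^{-1})$ if necessary, we may assume $\alpha\geq\beta$. Theorem \ref{thm-3k4} with $r=0$ gives a point $o$ such that $X=Ao$ and $Y=B^{-1}o$ are connected, $\mu(AK_o)=\alpha$ and $\mu(K_oB)=\beta$. The sets $AK_o\setminus A$ and $K_oB\setminus B$ are open and null, hence empty. Thus \eqref{lifts} holds, and Proposition \ref{prop-kinematic} shows that $X$ or $Y$ is full.
\end{proof}

\section{Higher Rank}

Now let $G$ be as in Theorem \ref{thm-higher} and let $K$ be a maximal compact subgroup. Let $\mathfrak a\cong\mathbb R^\ell$ be a Cartan subspace, with Euclidean norm $|\cdot|$, Weyl group $W$, and positive restricted roots $\gamma$ of multiplicities $m_\gamma$. For a $W$-invariant open set $\Omega\subseteq\mathfrak a$, the set $A_\Omega=K\exp(\Omega)K$ is open, and $D_r=A_\Omega$ for $\Omega=\{|H|<r\}$. We use two standard facts.

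First, after normalizing $\mu$, the integration formula for the Cartan decomposition \cite[Chapter I, Theorem 5.8]{Hel} reads
\begin{equation}\label{cartan}
\mu(A_\Omega)=\int_\Omega J(H)\,dH,\quad\mbox{ where }\quad J(H)=\prod_{\gamma>0}|\sinh\gamma(H)|^{m_\gamma}.
\end{equation}

Second, every dominant linear form, evaluated on the Cartan projection, is a subadditive function on $G$. Indeed, a highest weight gives the logarithm of an operator norm, and the highest weights positively span the dominant cone (see \cite[Chapter 6]{BQ}). On the positive chamber, a $W$-invariant norm is a supremum of dominant forms, so it too gives a subadditive function. Hence
\begin{equation}\label{square}
A_\Omega^2=A_{2\Omega}\quad\mbox{ if $\Omega$ is an open ball about $0$ for a $W$-invariant norm}.
\end{equation}
Here the inclusion $\supseteq$ comes from $\exp(2H)=\exp(H)^2$.

\begin{proof}[Proof of Theorem \ref{thm-higher}]
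1. For $\theta$ in the unit sphere of $\mathfrak a$, let
$$F(\theta)=\prod_{\gamma>0}\big(2\cosh(r\gamma(\theta))\big)^{m_\gamma},\quad\mbox{ so that }\quad J(2r\theta)=F(\theta)J(r\theta).$$
The function $F$ is smooth, positive, even and $W$-invariant.

We claim that $F$ is not constant. Since $\ell\geq2$, there are orthonormal vectors $e$ and $e'$ and a root $\gamma$ with $\gamma(e)\neq0$. The function $z\mapsto F(e\cos z+e'\sin z)$ extends to an entire function. This function has a zero, because $\gamma(e)\cos z+\gamma(e')\sin z$ takes every complex value. It therefore cannot be a positive constant on the real line.

Now consider
$$\Omega_{s,t}=\{u\theta:\;|\theta|=1,\ 0\leq u<r+s-tF(\theta)\}.$$
For small $s$ and $t$, its boundary is $C^2$-close to a sphere, so $\Omega_{s,t}$ is convex. It is also symmetric and $W$-invariant, so \eqref{square} applies.

Let $\nu$ be the probability measure on the unit sphere with density proportional to $J(r\theta)$, and let $\overline F=\int F\,d\nu$. By \eqref{cartan} and the Implicit Function Theorem, there is a $C^1$ function $s(t)$ with $s(0)=0$ and $s'(0)=\overline F$ such that $A_t:=A_{\Omega_{s(t),t}}$ has measure $\mu(D_r)$. By \eqref{cartan} and \eqref{square}, the derivative of $\mu(A_t^2)$ at $t=0$ is a positive multiple of
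$$\int F\,(\overline F-F)\,d\nu=-\int(F-\overline F)^2\,d\nu.$$
This is negative, since $F$ is not constant and $\nu$ has full support. Thus $\mu(A_t^2)<\mu(D_r^2)$ for small $t>0$.

2. Consider the $W$-invariant norm $\|H\|=\sum_{\gamma>0}m_\gamma|\gamma(H)|$. We have $J(H)\leq e^{\|H\|}$ everywhere, and $J(H)\asymp e^{\|H\|}$ when all $|\gamma(H)|\geq1$. Let $E_R=A_\Omega$ for $\Omega=\{\|H\|<R\}$. Then \eqref{cartan} gives $\mu(E_R)\asymp R^{\ell-1}e^R$ for large $R$. By \eqref{square},
\begin{equation}\label{polytope}
\mu(E_R^2)\asymp R^{-(\ell-1)}\mu(E_R)^2.
\end{equation}

On the positive chamber, $\|H\|=\langle v,H\rangle$, where $v$ is the vector representing $\sum_{\gamma>0}m_\gamma\gamma$. This vector lies in the interior of the chamber. The hyperplane $\langle v,H\rangle=|v|r-u$ meets the Euclidean ball of radius $r$ in a set of $(\ell-1)$-volume $O((ru)^{(\ell-1)/2})$. For $1\leq u\leq2$ and $r$ large, this set has volume $\asymp r^{(\ell-1)/2}$ and lies inside the chamber, far from the walls. Integrating over $u$ gives $\mu(D_r)\asymp r^{(\ell-1)/2}e^{|v|r}$. By \eqref{square},
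\begin{equation}\label{ball}
\mu(D_r^2)\asymp r^{-(\ell-1)/2}\mu(D_r)^2.
\end{equation}

Choose $R$ with $\mu(E_R)=\mu(D_r)$. Then $R\asymp r$, and dividing \eqref{polytope} by \eqref{ball} shows that $A=E_R$ has the required property.
\end{proof}

\end{document}
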